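# Automatic level sets for the abelian complexity of every pure morphic word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turek proved that the abelian complexity $\rho$ of a balanced Parry word is computed by a finite automaton. We remove both hypotheses. For the fixed point of any prolongable morphism and any $c$, the sequence $\min(\rho(n),c)$ is automatic in the Dumont–Thomas numeration, and the automaton is computable. The word need not be balanced, and the morphism may be non-primitive, non-Pisot or erasing. We also prove that $\rho(n)\to\infty$ unless the incidence matrix has Pisot spectrum up to zeros and roots of unity. Finally, we construct a balanced binary morphic word whose abelian complexity is not automatic in any abstract numeration system.

## 1. Introduction

### Setting

Let $\sigma:A^*\to A^*$ be a morphism with $\sigma(a_0)=a_0u$ and $|\sigma^k(a_0)|\to\infty$. Its fixed point $x=x_0x_1\cdots=\sigma^\omega(a_0)$ is called *pure morphic*. A *morphic* word is a letter-to-letter image of a pure morphic word. We assume that every letter of $A$ occurs in $x$, and put $D=|A|$.

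Write $x[i,j)=x_i\cdots x_{j-1}$. Let $\Psi(w)$ be the Parikh vector of $w$, and let $M$ be the incidence matrix, so that $\Psi(\sigma(w))=M\Psi(w)$. The set of *relative Parikh vectors* at length $n$ is
$$P(n)=\{\Psi(x[j,j+n))-\Psi(x[0,n)):j\ge0\}.$$
The *abelian complexity* is $\rho(n)=\#P(n)$. The *balance function* $\Delta(n)$ is the diameter of $P(n)$ in the maximum norm. Sliding a window by one position changes each letter count by at most one, so
$$\Delta(n)+1\le\rho(n)\le(\Delta(n)+1)^D.$$
We call $x$ *balanced* if $\Delta$ is bounded.

Put $s(n)=|\sigma(x[0,n))|$. This function is nondecreasing, and $s(n)>n$ for $n\ge1$ because $s^k(1)\to\infty$. Every $N\ge0$ is uniquely of the form $N=s(n)+d$ with $0\le d<|\sigma(x_n)|$, and then
$$x_N=\sigma(x_n)_d,\qquad x[0,N)=\sigma(x[0,n))\,\sigma(x_n)[0,d).\tag{1}$$
Call $n=p(N)$ the *parent* of $N$. The numbers $p^k(N)$, $k\ge0$, are the *ancestors* of $N$. Thus $p^k(N)$ is the unique $n$ with $s^k(n)\le N<s^k(n+1)$.

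The *Dumont–Thomas representation* [6] is defined by $\operatorname{rep}(0)=\varepsilon$ and $\operatorname{rep}(N)=\operatorname{rep}(p(N))\,d$ for $N\ge1$. By (1), these representations form a regular language. A sequence is *$\sigma$-automatic* if a deterministic finite automaton with output returns its $n$-th term on input $\operatorname{rep}(n)$. For a Parry word, $\operatorname{rep}$ is the normal $U$-representation used by Turek [7, 21].

### Previous results

The abelian complexity is known to be automatic for the following classes.

* Balanced Parry words (Turek [21]).
* Balanced automatic words whose prefix Parikh vectors are synchronized, in a numeration system with recognizable addition (Shallit [20]).
* Fixed points of Parikh-collinear morphisms (Rigo, Stipulanti and Whiteland [16]).
* Fixed points of primitive substitutions of ultimately Pisot type (Couvreur, Delacourt, Ollinger, Popoli, Shallit and Stipulanti [5, Theorem 30]). They also treat $k$-abelian complexity under further hypotheses.

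All these words are balanced. For particular unbalanced words, such as the paperfolding word [14], $\rho$ is known to be a regular sequence. Allouche, Rampersad, Rigo, Shallit and Stipulanti [2] recently refuted the conjecture that this holds for all automatic words.

For primitive substitutions, Adamczewski [1] determined the upper order of growth of $\Delta$. For primitive substitutions on two letters whose second eigenvalue has modulus greater than one, Kenyon, Sadun and Solomyak [10] showed that $\Delta(n)\to\infty$.

### New results

**Theorem 1.** *Let $x=\sigma^\omega(a_0)$ be any pure morphic word, and let $c\ge0$ be an integer. The sequence*
$$P_c(n)=\begin{cases}P(n)&\text{if }\Delta(n)\le c,\\ \bot&\text{otherwise}\end{cases}$$
*is $\sigma$-automatic, and an automaton can be computed from $\sigma,a_0,c$. Moreover:*

*(a) The sequences $\min(\rho(n),c)$ and $\min(\Delta(n),c)$ are $\sigma$-automatic. It is decidable whether $\rho$ takes the value $c$, and whether it does so infinitely often.*

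*(b) The sequence $\rho$ is $\sigma$-automatic if and only if $x$ is balanced.*

*(c) If $\sigma$ is non-erasing, then (a) also holds for the $k$-abelian complexity $\rho_k$, for every $k$. In particular, $\rho_k$ is $\sigma$-automatic whenever it is bounded.*

Part (b) contains Turek's theorem and [5, Theorem 30]. Part (a) applies to every Parry word, balanced or not.

The next theorem restricts when a level set of $\rho$ can be infinite. Integers greater than one count as Pisot numbers.

**Theorem 2.** *If $\liminf\rho(n)<\infty$, then the characteristic polynomial of $M$ is a product of a power of $X$, cyclotomic polynomials, and at most one further factor, which is the minimal polynomial of a Pisot number.*

For primitive $\sigma$, the results of [1] give this conclusion when $\rho$ is bounded. We need only a bounded subsequence, and we do not need primitivity.

The last theorem shows that "pure" cannot be omitted from Theorem 1.

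**Theorem 3.** *There is a balanced binary morphic word whose abelian complexity is not morphic. Equivalently [15], it is not automatic in any abstract numeration system.*

**Examples.** The Chacon word, fixed by $0\mapsto0010$, $1\mapsto1$, shows that an unbalanced word can have infinite level sets. It is a concatenation of blocks $\sigma^k(0)$ and isolated letters $1$. A factor of length $|\sigma^k(0)|$ is therefore an anagram of $\sigma^k(0)$ with at most one letter replaced by $1$, so $\rho(|\sigma^k(0)|)\le2$. On the other hand, $0$ has frequency $2/3$, while the prefixes $w_1=0$, $w_{k+1}=\sigma(w_k)0$ satisfy $|w_k|_0-2|w_k|_1=k$. So the word is unbalanced.

The Parry substitution $0\mapsto01$, $1\mapsto02$, $2\mapsto3$, $3\mapsto1$ has characteristic polynomial $X^4-X^3-X^2-X+1$, a Salem polynomial. Theorem 2 gives $\rho(n)\to\infty$, although no secondary eigenvalue lies outside the unit circle.

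**Method.** The states of our automaton are adapted from Turek's. His construction uses balance to keep them finite in number. Our main new step is Proposition 8: a bound on $\Delta(N)$ at a single length $N$ gives a uniform bound at all ancestors of $N$. States with large relative Parikh vectors can then be discarded.

## 2. Reduction to a self-similar tiling

A letter is *recurrent* if it occurs infinitely often in $x$. A letter $a$ is *growing* if $|\sigma^k(a)|\to\infty$. Otherwise the sequence $\sigma^k(a)$ is eventually periodic, and we call $a$ *bounded*. There are three cases.

* **I.** Some recurrent letter occurs with unbounded gaps.
* **II.** All recurrent letters occur with bounded gaps, and none is growing.
* **III.** All recurrent letters occur with bounded gaps, and at least one is growing.

We can decide which case holds, and list the factors of $x$ of any given length. Indeed, the languages $\{\sigma^k(a):k\ge0\}$ and the factor language of $x$ are effectively ET0L languages. This class is effectively closed under morphisms and intersection with regular languages, and has decidable emptiness and finiteness problems [8, 17]. Each test we need is of this kind.

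Every ultimately periodic sequence is effectively $\sigma$-automatic (cf. [12]). To see this, note that by (1) an automaton can track $x_n$, $\min(n,n_0)$, and $\Psi(x[0,n))$ modulo the period, where $n_0$ is the preperiod.

In **Case I**, let $a$ be the letter in question. There are factors of every length without $a$, and the number of occurrences of $a$ in $x[0,n)$ tends to infinity. So $\Delta(n)\to\infty$, and $P_c(n)=\bot$ from a computable point on.

In **Case II**, write $x=a_0\,u\,\sigma(u)\,\sigma^2(u)\cdots$. For large $k$, the word $\sigma^k(u)$ contains only recurrent, hence bounded, letters. So the sequence $\sigma^k(u)$ is eventually periodic, and we can compute words $y,z$ with $x=yz^\omega$. Then $P(n+|z|)=P(n)$ for $n\ge|y|$. Also $|\sigma^k(a_0)|=O(k)$, so all eigenvalues of $M$ have modulus at most one. By Kronecker's theorem, they are zero or roots of unity.

Thus $P_c$ is effectively automatic, and Theorem 2 holds, in Cases I and II. **In Sections 2–6 we now assume Case III, except in the proof of Theorem 1(a)–(c).**

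**Lemma 4.** *The spectral radius $\theta$ of $M$ exceeds $1$. It is a simple eigenvalue, and all other eigenvalues have smaller modulus. There is an additive map $\ell:A^*\to\mathbb Z[\theta]$ with $\ell(\sigma(w))=\theta\ell(w)$ that is positive on growing letters and zero on bounded letters. For some constant $C$, all factors $w$ of $x$ satisfy*
$$\ell(w)\le C|w|,\qquad |w|\le C(\ell(w)+1).\tag{2}$$

*Proof.* Partition $A$ into non-recurrent letters, recurrent growing letters, and recurrent bounded letters. This makes $M$ block triangular.

Every $\sigma^k(a)$ is a factor of $x$, so it contains boundedly many non-recurrent letters. Hence the first diagonal block has bounded powers, as does the third. By bounded gaps, all entries of the powers of the second block tend to infinity. That block is therefore primitive with spectral radius greater than one. Perron–Frobenius gives the assertions about $\theta$.

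Take a nonnegative left eigenvector $\ell$ of $M$ for $\theta$. Since $\theta$ is simple, we can scale its entries into $\mathbb Z[\theta]$. The identity $\ell(\sigma^k(a))=\theta^k\ell(a)$ shows that $\ell$ vanishes on bounded letters. It also shows that $\ell(b)>0$ for some recurrent letter $b$, since otherwise $\ell$ would be bounded on factors. Every sufficiently long factor contains $b$. This gives (2), and positivity on all growing letters. ∎

Put $t_i=\ell(x[0,i))$ and $I_i=[t_i,t_{i+1})$. These intervals tile $[0,\infty)$; the tiles of bounded letters are empty. Since $t_{s(i)}=\theta t_i$, the interval $\theta I_i$ is tiled according to $\sigma(x_i)$.

Call a function $h$ on $[0,\infty)$ *local* if $h(t_i+r)$, for $0\le r<\ell(x_i)$, depends only on $x_i$ and $r$. If $h$ is local, so is $t\mapsto h(\theta t)$.

## 3. Comparing scales

A *weight* with eigenvalue $\lambda\ne0$ is an additive map $f:A^*\to\mathbb C$ that vanishes on bounded letters and satisfies $f(\sigma(w))=\lambda f(w)$. For every embedding $\iota:\mathbb Q(\theta)\to\mathbb C$, the map $\iota\circ\ell$ is a weight with eigenvalue $\iota(\theta)$.

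Fix a weight $f$. Constants in this section depend only on $\sigma$ and $f$. For $f=\iota\circ\ell$, the proofs give computable values.

Let $F$ be the continuous function that is affine on each tile and satisfies $F(t_i)=f(x[0,i))$. It is Lipschitz. For $k\in\mathbb Z$ put
$$F_k(t)=\lambda^{-k}F(\theta^kt),\qquad g=F_1-F.$$
The function $g$ is Lipschitz and vanishes at every $t_i$. Its increments within $I_i$ are determined by $x_i$, so it is local and bounded. Moreover,
$$F_{k+1}(t)-F_k(t)=\lambda^{-k}g(\theta^kt).\tag{3}$$

**Lemma 5.** *There are $\mu\in\mathbb C$ and $0<q<1$ such that, for all $k\ge0$, the average of $g$ over any subinterval of $[0,\infty)$ of length $\theta^k$ is $\mu+O(q^k)$.*

*Proof.* For a growing letter $a$, let $\mu_k(a)$ be the average of $g$ over $\theta^kI_i$, where $x_i=a$. This is independent of $i$. Summing over growing letters $a'$, we have the convex combination
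$$\mu_{k+r}(a)=\sum_{a'}\frac{|\sigma^r(a)|_{a'}\,\ell(a')}{\theta^r\ell(a)}\,\mu_k(a').$$
Hence the convex hulls of the sets $\{\mu_k(a)\}_a$ are nested.

Fix a recurrent growing letter $b$, and choose $r$ so that $b$ occurs in $\sigma^r(a)$ for every growing $a$. The coefficient of $\mu_k(b)$ is then at least some $\epsilon\in(0,1)$. So the diameter of the hull shrinks by a factor $1-\epsilon$ every $r$ steps. Thus all $\mu_k(a)$ converge exponentially fast to one limit $\mu$.

An interval of length $\theta^k$ is a union of intervals $\theta^{\lfloor k/2\rfloor}I_i$ and at most two pieces of length $O(\theta^{k/2})$. The claim follows. ∎

For $\tau\ge0$, let $\omega(\tau)$ be the diameter of $\{F(t+\tau)-F(t):t\ge0\}$.

**Lemma 6.** $\omega(t_N)=O(\Delta(N)+1)$.

*Proof.* Let $t\in I_i$. Then $t=t_i+O(1)$ and $t_{i+N}-t_i=t_N+O(\Delta(N))$. Since $F$ is Lipschitz,
$$F(t+t_N)-F(t)=f(x[i,i+N))+O(\Delta(N)+1)=f(x[0,N))+O(\Delta(N)+1).\qquad∎$$

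**Lemma 7.** *Uniformly in $\tau\ge0$ and $k\ge0$, we have $\omega(\tau)\le\omega(\theta^k\tau)+O(1)$.*

*Proof.* If $|\lambda|<1$, then (3) gives $F(t)=\sum_{j\ge1}\lambda^jg(\theta^{-j}t)$. So $F$ and $\omega$ are bounded.

Suppose $|\lambda|\ge1$, and put $G_k(t)=F_k(t+\tau)-F_k(t)$. The range of $G_k$ has diameter $|\lambda|^{-k}\omega(\theta^k\tau)\le\omega(\theta^k\tau)$. By (3),
$$G_k(t)-G_0(t)=\sum_{j=0}^{k-1}\lambda^{-j}\bigl(g(\theta^j(t+\tau))-g(\theta^jt)\bigr).$$
Average over $t\in[y,y+1]$. In the $j$-th term the two copies of $\mu$ from Lemma 5 cancel, leaving $O(q^j)$. The Lipschitz constant of $G_0$ is at most twice that of $F$. Therefore
$$G_0(y)=\int_y^{y+1}G_k(t)\,dt+O(1).$$
Any two of these integrals differ by at most $\omega(\theta^k\tau)$. ∎

## 4. Balance passes to ancestors

**Proposition 8.** *From $\sigma$ and $c$ one can compute an integer $K$ such that $\Delta(N)\le c$ implies $\Delta(m)\le K$ for every ancestor $m$ of $N$.*

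*Proof.* All implied constants below are computable from $\sigma$ and $c$.

Let $m=p^i(N)$ and $k=i+D$. For $j\ge0$ put
$$j^*=p^k(s^k(j)+N)\ge j,\qquad w_j=x[j,j^*).$$
Then
$$x[s^k(j),s^k(j)+N)=\sigma^k(w_j)\,y_j,\tag{4}$$
where $y_j$ is a proper prefix of $\sigma^k(x_{j^*})$. Let $z_j$ be the Parikh vector of (4). As $j$ varies, $z_j$ takes at most $(c+1)^D$ values.

*Step 1: $\ell(w_j)$ takes $O(1)$ values.* Put $\tau=\theta^{-k}t_N$. Applying $\ell$ to (4) gives
$$\theta^k\ell(w_j)+\ell(y_j)=t_N+O(1).$$
Since $\ell(y_j)=O(\theta^k)$, it follows that
$$t_{j^*}=t_j+\tau+O(1).\tag{5}$$

Let $f=\iota\circ\ell$ for any embedding $\iota$. By (5), $f(w_j)=F(t_j+\tau)-F(t_j)+O(1)$. Lemmas 7 and 6 now give
$$|f(w_j)-f(w_0)|\le\omega(\tau)+O(1)\le\omega(t_N)+O(1)=O(1).$$
So all conjugates of $\ell(w_j)-\ell(w_0)\in\mathbb Z[\theta]$ are $O(1)$. There are only $O(1)$ such elements of $\mathbb Z[\theta]$.

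*Step 2: $v_j=M^D\Psi(w_j)$ takes $O(1)$ values.* The triple $(z_j,\ell(w_j),x_{j^*})$ takes $O(1)$ values, and by (4) it determines $\ell(y_j)$. By (2), only $O(1)$ prefixes of $\sigma^k(x_{j^*})$ have any given value of $\ell$. Therefore
$$M^k\Psi(w_j)=z_j-\Psi(y_j)$$
takes $O(1)$ values. Since $k\ge D$, we have $\ker M^k=\ker M^D$. So $v_j$ takes the same number of values.

*Step 3: $v_j-v_0=O(1)$.* By (5) and (2), $(j+1)^*-j^*=O(1)$. Hence $v_{j+1}-v_j=O(1)$. A sequence with at most $R$ distinct values and steps of size at most $R'$ has diameter at most $RR'$. Apply this with Step 2.

*Step 4: conclusion.* We have $w_0=x[0,p^D(m))$, so $|\sigma^D(w_0)|=m+O(1)$. By Step 3, every $\sigma^D(w_j)$ has length $m+O(1)$.

Given any position $J$, take $j=p^D(J)$. The word $\sigma^D(w_j)$ occurs at position $s^D(j)=J+O(1)$. Consequently
$$\Psi(x[J,J+m))=v_j+O(1)=v_0+O(1),$$
and $\Delta(m)=O(1)$. ∎

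## 5. Proof of Theorem 1

Take $K$ from Proposition 8. Put $\Lambda=\max_a|\sigma(a)|$ and $H=\Lambda(DK+2)$.

### Choosing a context length

Since $\ell(x[n,s(n)))=(\theta-1)t_n$ increases to infinity, we can compute $L_0\ge1$ such that $s(n)\ge n+2H$ for all $n\ge L_0$. Every $N\ge L_0$ has an ancestor in $[L_0,s(L_0))$, namely its smallest ancestor that is at least $L_0$.

Suppose $\Delta>K$ throughout this finite interval. Then Proposition 8 gives $P_c(N)=\bot$ for all $N\ge L_0$, and we are done.

Otherwise, choose $L$ in the interval with $\Delta(L)\le K$. Every factor $w$ of length $L$ then satisfies
$$|\sigma(w)|\ge s(L)-\Lambda DK\ge L+H.\tag{6}$$

### The automaton

Following Turek [21], define for $n\ge L$
$$S(n)=\Bigl\{\bigl(\Psi(x[j,j+n))-\Psi(x[0,n)),\ x_j,\ x[j+n-L,j+n+L)\bigr):j\ge0\Bigr\}.$$
This set determines $P(n)$ and $\Delta(n)$. For a given $n$, it can be computed from the factors of length $n+L$.

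**Lemma 9.** *Suppose $n\ge L$, $\Delta(n)\le K$, and $N=s(n)+d$ with $0\le d<|\sigma(x_n)|$. Then $(x_N,S(N))$ can be computed from $(x_n,S(n),d)$ alone.*

*Proof.* The letter $x_N$ is given by (1). Every position $J$ is uniquely $s(j)+e$ with $0\le e<|\sigma(x_j)|$. It suffices to compute the triple of $S(N)$ at $J$ from $e,d,x_n$ and the triple of $S(n)$ at $j$.

Let $v$ be the first component of the latter triple, and let $h$ be the sum of the entries of $Mv$. Then $s(j+n)-s(j)=s(n)+h$. Hence
$$J+N=s(j+n)+o,\qquad o=e+d-h,\qquad |o|\le H.$$

Apply $\sigma$ to the two halves of $x[j+n-L,j+n+L)$. By (6), this determines
$$x[s(j+n)-L-H,\ s(j+n)+L+H).$$
From this word and $o$ we read off $x[J+N-L,J+N+L)$. We also read off the factor $y$ of length $|o|$ between positions $s(j+n)$ and $J+N$. Finally, $x_J=\sigma(x_j)_e$, and the relative Parikh vector at $J$ is
$$Mv+\operatorname{sgn}(o)\Psi(y)-\Psi(\sigma(x_j)[0,e))-\Psi(\sigma(x_n)[0,d)).\qquad∎$$

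Define
$$\operatorname{st}(n)=\begin{cases}
n&\text{if }n<L,\\
(x_n,S(n))&\text{if }n\ge L\text{ and every ancestor }m\ge L\text{ of }n\text{ has }\Delta(m)\le K,\\
\bot&\text{otherwise.}
\end{cases}$$
There are finitely many such states, since all vectors appearing in them have norm at most $K$.

For $N\ge1$, the state $\operatorname{st}(N)$ is computable from $\operatorname{st}(p(N))$ and the last digit $d$:

* From an integer state we know $N$ itself, and compute directly.
* From a pair we apply Lemma 9, and move to $\bot$ if $\Delta(N)>K$.
* From $\bot$ we stay at $\bot$.

A state other than $\bot$ determines $P(N)$. If $\operatorname{st}(N)=\bot$, then $\Delta(N)>c$ by Proposition 8. So the state always determines $P_c(N)$, which proves the main assertion.

### Parts (a)–(c)

If $P_c(n)=\bot$, then $\rho(n)>\Delta(n)>c$. So $P_c(n)$ determines both truncations in (a). The decision problems reduce to emptiness and finiteness of regular languages. Part (b) follows because automatic sequences are bounded, and $\rho$ is bounded exactly when $x$ is balanced.

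For (c), recall that two words are *$k$-abelian equivalent* if every word of length at most $k$ occurs equally often in both. The number of classes among factors of length $n$ is $\rho_k(n)$. Two words of equal length $n\ge k$ are equivalent if and only if they have the same prefix of length $k-1$ and the same counts of factors of length $k$ ([9]; see [5, Lemma 1]).

Let $\hat x$ be the word with letters $\hat x_i=x[i,i+k)$. Let $\hat\sigma$ send a factor $w=w_0\cdots w_{k-1}$ to the list of the first $|\sigma(w_0)|$ factors of length $k$ of $\sigma(w)$. This is well defined because $\sigma$ is non-erasing. The morphism $\hat\sigma$ generates $\hat x$ and has the same function $s$, hence the same numeration.

For $n\ge k$, the length-$k$ factors of $x[j,j+n)$ are counted by $\Psi(\hat x[j,j+n-k+1))$. So $\rho_k(n)\le c$ implies $\Delta_{\hat x}(n)\le c+k$.

Apply our construction to $\hat x$, with bound $c+k$ and with $L_0\ge k$. The state $\bot$ implies $\rho_k(n)>c$. The triple of $S(n)$ at $j$ determines the prefix $x[j,j+k-1)$. After subtracting the last $k-1$ letters of the window, it also determines
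$$\Psi(\hat x[j,j+n-k+1))-\Psi(\hat x[0,n)).$$
The subtracted vector is independent of $j$, so $S(n)$ determines $\rho_k(n)$.

In the cases where the construction stops early, either $\rho_k(n)>c$ beyond a computable point, or $x=yz^\omega$ with computable $y,z$. In the latter case $\rho_k(n+|z|)=\rho_k(n)$ for $n\ge|y|+k$. This proves (c). ∎

## 6. Proof of Theorem 2

We use **Pisot's theorem** [18, Chapter I]: if $\theta>1$, $z>0$ and $\sum_{j\ge0}\sin^2(\pi z\theta^j)<\infty$, then $\theta$ is a Pisot number. The argument also uses the approximate scale invariance of spectral measures near zero, a phenomenon studied for substitutions by Bufetov and Solomyak [4]. We prove the form we need.

Suppose that one of the following holds:

* (i) $M$ has an eigenvalue $\lambda\ne\theta$ with $|\lambda|>1$;
* (ii) $\theta$ is not a Pisot number.

We shall find a weight for which $\omega(\tau)\to\infty$ as $\tau\to\infty$. Lemma 6 then gives $\rho(n)\to\infty$. If neither (i) nor (ii) holds, Lemma 4 and Kronecker's theorem give the required factorization.

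### Step 1: a weight and a return word

In case (i), let $f$ be a nonzero left eigenvector for $\lambda$. Since $f(\sigma^k(a))=\lambda^kf(a)$, it vanishes on bounded letters and is unbounded on factors. So $f(b)\ne0$ for some recurrent growing letter $b$.

In case (ii), take $f=\iota\circ\ell$, where $\lambda=\iota(\theta)\ne\theta$ and $|\lambda|\ge1$. Let $b$ be any recurrent growing letter.

In both cases $1\le|\lambda|<\theta$. For large $k$, cut $\sigma^k(b)$ just before each occurrence of $b$. The two end pieces have bounded length. Some interior piece $w$ has $f(w)\ne0$. In case (i) this is because $|f(\sigma^k(b))|\to\infty$. In case (ii) every interior piece works, because $\ell(w)>0$.

Fix such a $w$. It begins with $b$. The word $wb$ occurs in $x$ with bounded gaps, because $\sigma^k(b)$ does.

### Step 2: decomposition into frequency bands

Extend $F$ by zero to the negative axis. Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded measurable function $h$, put
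$$\mathfrak m(h)=\lim_{n\to\mathcal U}\frac1{\log n}\int_1^nh(t)\,\frac{dt}t.$$
This mean is invariant under translations and positive dilations. Let $\mathcal H$ be the Hilbert space obtained from the bounded uniformly continuous functions on $\mathbb R$ with the seminorm $\|h\|^2=\mathfrak m(|h|^2)$.

The translations $U_\tau h(t)=h(t+\tau)$ form a strongly continuous unitary group on $\mathcal H$. The dilation $Wh(t)=h(\theta t)$ is unitary, and $U_\tau W=WU_{\theta\tau}$.

By Stone's theorem, $U_\tau=\int e^{2\pi\mathrm i\tau\xi}\,dE(\xi)$. Put
$$Q=E(\{0\}),\qquad E_m=E(\{\theta^{-m}\le|\xi|<\theta^{1-m}\})\quad(m\in\mathbb Z).$$
These projections are mutually orthogonal and sum to the identity. They satisfy $QW=WQ$ and $E_0W^m=W^mE_m$.

For $k\in\mathbb Z$ and $\tau\in\mathbb R$, define $\beta_k(\tau)=F_k(\cdot+\tau)-F_k\in\mathcal H$. The definitions and (3) give
$$\beta_k(\tau+\tau')=U_\tau\beta_k(\tau')+\beta_k(\tau),\tag{7}$$
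$$\beta_k(\tau)=\lambda^mW^{-m}\beta_{k+m}(\theta^{-m}\tau),\tag{8}$$
$$\beta_{k+1}(\tau)-\beta_k(\tau)=\lambda^{-k}(U_\tau-1)W^kg.\tag{9}$$

By (7), (9) and continuity in $\tau$, we have $Q\beta_k(\tau)=\tau v$ for a vector $v$ independent of $k$. Equation (8) gives $\|v\|=|\lambda|\theta^{-1}\|v\|$. Hence $Q\beta_k(\tau)=0$.

Let $\tau_0=1/(2\theta)$. On $E_0\mathcal H$, the operator $U_{\tau_0}-1$ has a bounded inverse. Define
$$\gamma_k=(U_{\tau_0}-1)^{-1}E_0\beta_k(\tau_0)\in E_0\mathcal H.$$
By (7), $(U_{\tau_0}-1)\beta_k(\tau)=(U_\tau-1)\beta_k(\tau_0)$. Thus $E_0\beta_k(\tau)=(U_\tau-1)\gamma_k$ for all $\tau$. Together with (8), this gives
$$\|E_m\beta_k(\tau)\|=|\lambda|^m\,\|(U_{\theta^{-m}\tau}-1)\gamma_{k+m}\|.\tag{10}$$

By (9), $\gamma_{k+1}-\gamma_k=\lambda^{-k}W^kE_kg$. Since $\sum_k\|E_kg\|^2\le\|g\|^2$ and $|\lambda|\ge1$, we obtain
$$\|\gamma_{k+1}-\gamma_k\|\to0\qquad(k\to+\infty).\tag{11}$$
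For $k\le0$, the Lipschitz constant of $F_k$ is $O((\theta/|\lambda|)^k)=O(1)$, so these $\gamma_k$ are bounded. Hence the increments $\gamma_{k+1}-\gamma_k$ are bounded over all $k\in\mathbb Z$.

### Step 3: the vectors $\gamma_k$ stay away from zero

Put $\tau_*=\ell(w)$ and $\epsilon=\ell(b)/2$. For $k\ge0$, the function $F_k-F$ is local by (3). If $wb$ occurs at position $i$, then both $I_i$ and $I_i+\tau_*$ are tiles labelled $b$. Therefore
$$F_k(t+\tau_*)-F_k(t)=f(w)\qquad(t\in I_i).$$

Let $T=\epsilon^{-1}\int_0^\epsilon U_r\,dr$. The function $T\beta_k(\tau_*)$ equals $f(w)\ne0$ on $[t_i,t_i+\epsilon)$ for every such $i$. These intervals occur with bounded gaps, so their union has positive mean. Hence $\|T\beta_k(\tau_*)\|\ge\delta$ for some $\delta>0$ and all $k\ge0$.

On $E_m\mathcal H$, the norm of $T$ is $O(\min(1,\theta^m))$. On $E_0\mathcal H$, the norm of $U_{\theta^{-m}\tau_*}-1$ is $O(\min(1,\theta^{-m}))$. Since $Q\beta_k(\tau_*)=0$, equation (10) gives
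$$\delta\le C\sum_{m\in\mathbb Z}|\lambda|^m\theta^{-|m|}\,\|\gamma_{k+m}\|.$$
The coefficients decay exponentially in both directions, because $1\le|\lambda|<\theta$. Also, $\|\gamma_{k+m}-\gamma_k\|$ is $O(|m|)$, and by (11) it tends to zero as $k\to\infty$ for fixed $m$. By dominated convergence, the right side is $C'\|\gamma_k\|+o(1)$. So there is $\delta'>0$ with
$$\|\gamma_k\|\ge\delta'\quad\text{for all large }k.\tag{12}$$

### Step 4: divergence

For an integer $J\ge1$, put
$$\kappa_J=\min_{1\le z\le\theta^2}\ \sum_{|j|\le J}\bigl|e^{2\pi\mathrm i z\theta^j}-1\bigr|^2.$$
Write $\tau=\theta^ky$ with $1\le y<\theta$, and let $\tau\to\infty$ with $J$ fixed.

On $[0,\infty)$, the function $\beta_0(\tau)$ differs from a constant by at most $\omega(\tau)$. Every $E_m$ annihilates constants. By orthogonality and (10),
$$\omega(\tau)^2\ge\sum_{|j|\le J}\|E_{k-j}\beta_0(\tau)\|^2
\ge|\lambda|^{2(k-J)}\sum_{|j|\le J}\|(U_{\theta^jy}-1)\gamma_{k-j}\|^2.$$
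By (11), replacing each $\gamma_{k-j}$ by $\gamma_k$ changes the square root of the last sum by $o(1)$. The spectral measure of $\gamma_k$ is carried by $1\le|\xi|<\theta$, where $1\le y|\xi|\le\theta^2$. Using (12), we obtain
$$\omega(\tau)\ge|\lambda|^{k-J}\bigl(\delta'\sqrt{\kappa_J}-o(1)\bigr).\tag{13}$$

In case (i), take $J=3$. The term $j=-3$ shows that $\kappa_3>0$. Since $|\lambda|>1$, (13) gives $\omega(\tau)\to\infty$.

In case (ii), Pisot's theorem says that the sums defining $\kappa_J$ increase to infinity for every $z\in[1,\theta^2]$. They are continuous in $z$, so $\kappa_J\to\infty$ by compactness. By (13), $\liminf\omega(\tau)\ge\delta'\sqrt{\kappa_J}$ for every $J$. Again $\omega(\tau)\to\infty$. ∎

## 7. Proof of Theorem 3

Consider the morphism
$$a\mapsto a\,b_1\,o\,o,\qquad b_i\mapsto b_{i+1}\,o\,o\quad(i\in\mathbb Z/4\mathbb Z),\qquad o\mapsto o.$$
Its fixed point is $z=a\,b_1o^2\,b_2o^4\,b_3o^6\cdots$. It has the letter $b_{u\bmod4}$ at position $u^2$ for every $u\ge1$. Define
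$$\chi(a)=\chi(b_0)=0011,\qquad\chi(b_3)=1100,\qquad\chi(b_1)=\chi(b_2)=\chi(o)=1010.$$
The word $y=\chi(z)$ is morphic, because non-erasing morphisms preserve morphic words [3, Chapter 7]. In this section $\rho$ denotes its abelian complexity.

### Computing the complexity on a progression

Let $h(i)=|y[0,i)|_1-|y[0,i)|_0$. Then $|h|\le2$, so $y$ is balanced. Moreover:

* $h(i)=2$ exactly when $i=4u^2+2$ with $u\ge0$ and $u\equiv3\pmod4$;
* $h(i)=-2$ exactly when $i=4v^2+2$ with $v\ge0$ and $v\equiv0\pmod4$.

For $n\ge1$, the number $\rho(4n)$ counts the values of $h(i+4n)-h(i)$. These lie in $\{0,\pm2,\pm4\}$. The value $0$ occurs at $i=0$. Both values $\pm2$ occur, because the gaps between squares tend to infinity.

Now let $n\equiv1\pmod8$. The value $-4$ would require $n=v^2-u^2\equiv-1\pmod8$, so it does not occur. The value $4$ occurs exactly when $n=u^2-v^2$ with $u,v$ as above.

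We claim that this happens exactly when $n$ has a prime factor congruent to $3$ modulo $4$. If $n=u^2-v^2$, then $u-v$ is a positive divisor of $n$ congruent to $3$ modulo $4$, so such a prime exists. Conversely, such a prime gives a factorization $n=de$ with $d\le e$ and $d\equiv e\equiv3\pmod4$. Since $de\equiv1\pmod8$, we have $d\equiv e\pmod8$. So $v=(e-d)/2$ and $u=(e+d)/2$ have the required residues.

It follows that
$$Z:=\{N\equiv4\ (\mathrm{mod}\ 32):\rho(N)=3\}$$
is the set of numbers $4n$ such that $n\equiv1\pmod8$ and all prime factors of $n$ are congruent to $1$ modulo $4$.

By Landau's theorem [11], the number of $n\le X$ whose prime factors are all congruent to $1$ modulo $4$ is asymptotic to a positive multiple of $X/\sqrt{\log X}$. For each such $n$, either $n$ or $5n$ is congruent to $1$ modulo $8$. Therefore
$$\#(Z\cap[0,X))\asymp X/\sqrt{\log X}.\tag{14}$$

### The complexity is not morphic

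We use a counting obstruction; compare Li's proof [13] that the sums of two squares are not morphic.

Suppose $\rho$ were a coding of the fixed point of a morphism $\eta$. By (1), $\rho$ would be $\eta$-automatic. Periodic sequences are also $\eta$-automatic, so $\operatorname{rep}(Z)$ would be a regular language in the numeration of $\eta$.

The integers with representations of length at most $k$ form an interval $[0,X_k)$. Put $Y_k=\#(Z\cap[0,X_k))$. Each of $X_k$ and $Y_k$ counts the words of length at most $k$ in an infinite regular language. Any such count has order $k^r\alpha^k$, for some integer $r\ge0$ and real $\alpha\ge1$ [19].

If $X_k\asymp k^r\alpha^k$, then (14) gives
$$Y_k\asymp k^{r-1/2}\alpha^k\quad(\alpha>1),\qquad Y_k\asymp k^r/\sqrt{\log k}\quad(\alpha=1).$$
Neither has the required form. This contradiction proves the theorem. ∎

The word $y$ is not recurrent. We leave open whether every balanced, uniformly recurrent morphic word has morphic abelian complexity.
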